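\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cu}{\mathcal U}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
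\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Small balls for Navier--Stokes equations]{Sharp small ball estimates for Navier--Stokes equations with finite dimensional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much mass the stationary law of the two dimensional Navier--Stokes equations can put on a small ball, when the noise acts on finitely many Fourier modes. If two forced wave vectors are not parallel and have different lengths, then minus the logarithm of the largest mass of a ball of radius $\delta$ has exact order $\log^3(1/\delta)/(\log\log(1/\delta))^2$. We also treat fractional noises with any Hurst parameter, and three dimensional flows at regular times. The proof rests on a lower bound for Jacobians of growing size, which is transferred from one explicit control to the noise by fractional integrals of complex order.
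\end{abstract}

\maketitle

\section{Introduction}

A noise acting on a few Fourier modes of a viscous fluid spreads to all scales through the nonlinearity. This was first proved for Galerkin approximations \cite{EM,Ro}. For the full two dimensional equation, Mattingly and Pardoux \cite{MP} showed by Malliavin calculus that all finite dimensional projections of the solution have smooth densities. Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS} obtained densities from controllability and analyticity, for stationary measures as well. The same hypoelliptic structure underlies the ergodic theorem of Hairer and Mattingly \cite{HM}. We refer to \cite{BM,HM2} for other equations, and to \cite{DR} for densities in dimension three.

\smallskip

These results show that the law $\mu$ of the solution is infinite dimensional, and one would next like to measure how spread out it is. The basic quantity is the concentration function $\sup_v\mu(B(v,\delta))$. It bounds from below the number of balls needed to cover $\mu$, and therefore limits every approximation of the flow by finitely many parameters. For Gaussian measures this is the classical small ball problem \cite{KL,LS}. For fluids with degenerate noise, the works above deal with one projection at a time. A bounded density in dimension $n$ gives an estimate $c_n\delta^n$, but no useful control on $c_n$ is provided. In the other direction, solutions are analytic in space \cite{FT,Ma}, so in dimension two some ball has mass at least $\exp(-c\log^3(1/\delta))$. The purpose of this paper is to close the gap between these two bounds.

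\smallskip

We work on the torus $\T^d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$, with the equation
\begin{equation}\label{eq:ns}
du_t=\big(\nu\Delta u_t+Q(u_t,u_t)\big)\,dt+dX_t,\qquad X_t=\sum_{l=1}^m f_l\,\beta^l_t .
\end{equation}
Here $\nu>0$, $Q(u,u)$ is the Leray projection of $-u\cdot\nabla u$, the $f_l$ are trigonometric polynomials, and the $\beta^l$ are independent fractional Brownian motions with Hurst parameter $H\in(0,1)$. The case $H=1/2$ is the usual white forcing. For small $\delta>0$ we set
\[
L=L(\delta):=\log(1/\delta),\qquad \Phi_d(\delta):=\frac{L^{d+1}}{(\log L)^d}.
\]
Our assumption on the noise (Hypothesis \ref{hyp}) can be met with two profiles $f_l$ if $d=2$, and with four if $d=3$. Under this assumption, and for every viscosity, we prove the following.
\begin{enumerate}
\item If $d=2$ and $H=1/2$, every stationary measure $\mu$ satisfies
\[
e^{-C\Phi_2(\delta)}\le \sup_v\mu(B(v,\delta))\le e^{-c\,\Phi_2(\delta)}
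\]
for small $\delta$. This is Theorem \ref{thm:stat}. The upper bound also holds at each positive time for every $H$ (Proposition \ref{prop:2d}).
\item For $d\in\{2,3\}$ and every $H$, the upper bound $e^{-c\,\Phi_d(\delta)}$ holds for any weak solution, on an event where this solution is regular just before time $t$. It is attained by the flow started from rest (Theorem \ref{thm:reg}). At regular times, the ball centered at a typical point has mass $\exp(-L^{d+1+o(1)})$ (Corollary \ref{cor:typical}).
\item As a consequence, Lipschitz families with $n$ parameters cannot approximate a stationary two dimensional flow with an error below $\exp(-C\sqrt n\log n)$ (Corollary \ref{cor:approx}). Fourier truncation is thus optimal up to a logarithm in the exponent.
\end{enumerate}
We know of no earlier upper bound for these small balls that goes beyond arbitrary powers of $\delta$. Related entropy estimates, such as those of \cite{Sh} for the attainable sets of the Euler equation, bound covering numbers from above. Our sharp result concerns the heaviest ball. For a typical ball we only identify the power of $L$, and in dimension three we say nothing about singular times.

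\smallskip

The function $\Phi_d$ arises because the noise moves about $N^d$ Fourier modes independently, each by at least $N^{-cN}$. This amplitude equals $\delta$ when $N$ is of order $L/\log L$. As in \cite{AKSS}, we first find one control at which a Jacobian of the solution map does not vanish, and then use analyticity. The difficulty is to keep track of $N$ in both steps. Our control is a closed loop of shear flows, for which the Jacobian reduces to a Vandermonde determinant. It borrows the Euler scaling and the use of loops from control theory \cite{AS,Co}. We then join this control to the noise by a holomorphic family of paths. This replaces the zero-one law of \cite{AKSS} and its quantitative version for a fixed function in \cite{KNS}, and is close in spirit to the dimension free Remez inequality of \cite{NSV}. The conclusion follows by slicing along admissible shifts, as in \cite{DLS}.

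\smallskip

Section \ref{sec:setting} collects the analytic and probabilistic tools. Section \ref{sec:galerkin} contains the main estimate, for Galerkin systems, with explicit dependence on the cutoff. In Section \ref{sec:full} we return to equation \eqref{eq:ns} and prove the matching lower bounds.

\medskip

\noindent\textbf{Notation.} The letters $c,C$ denote positive constants that may change from line to line, while $c_1,c_2,\dots$ stay fixed. They may depend on $d$, $\nu$, $H$ and the $f_l$, and in Section \ref{sec:full} on the other data of the statement. They never depend on $\delta$, $M$, $N$ or the center of a ball. We fix $\al=H/2$. The supremum norm and the $\al$-H\"older seminorm of a path $w$ are written $\norm{w}_\infty$ and $\norm{w}_\al$, or $\norm{w}_{\al,I}$ to specify the interval.

\section{Setting}\label{sec:setting}

Since the noise is additive, the equation can be read path by path. We first describe this deterministic framework, then the noise, and finally two tools from complex analysis.

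\subsection{Spaces of analytic vector fields}

Let $\cb$ be the space of real, divergence free, mean zero fields in $L^2(\T^d;\R^d)$, with norm $\norm{v}^2=\sum_k|\hat v_k|^2$. Its closed balls are written $B(v,\delta)$. We denote by $P_M$ the projection on the frequencies $|k|\le M$, and set $\cb_M=P_M\cb$ and $S_s=e^{\nu s\Delta}$. For $\rho\ge0$, let
\[
|v|_\rho^2:=\sum_{k\neq0}|k|^2e^{2\rho|k|}|\hat v_k|^2,
\]
so that $|\cdot|_0$ is the $H^1$ norm. The field $Q(u,v)$ is the Leray projection of $-u\cdot\nabla v=-\dive(u\otimes v)$. Spaces and multilinear maps will be complexified without change of notation.

\begin{lemma}\label{lem:bilinear}
For $M\ge1$, $\rho\ge0$ and $s>0$ we have, with $c$ independent of $\rho$,
\begin{align}
\norm{P_MQ(u,v)}&\le cM^{5/2}\norm{u}\,\norm{v},\label{eq:Q1}\\
|S_sQ(u,v)|_\rho&\le c\,s^{-3/4}e^{-\nu s/2}\,|u|_\rho|v|_\rho.\label{eq:Q2}
\end{align}
If $s\le1$, then also $|S_su|_{\rho+s}\le c|u|_\rho$ and $|S_sQ(u,v)|_{\rho+s}\le c\,s^{-3/4}|u|_\rho|v|_\rho$.
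\end{lemma}

\begin{proof}
Set $a_k=e^{\rho|k|}|\hat u_k|$ and $b_k=e^{\rho|k|}|\hat v_k|$. The $k$-th coefficient of $Q(u,v)$ is bounded by $|k|e^{-\rho|k|}(a*b)_k$. For $\rho=0$ this gives \eqref{eq:Q1}, by the Cauchy--Schwarz inequality. Since $d\le3$, multiplication maps $H^1\times H^1$ continuously to $H^{1/2}$. Hence $\sum_k|k|(a*b)_k^2\le c|u|_\rho^2|v|_\rho^2$. Together with $|k|^{3/2}e^{-\nu s|k|^2}\le cs^{-3/4}e^{-\nu s/2}$, this proves \eqref{eq:Q2}. The last two bounds follow in the same way from $s|k|-\nu s|k|^2/2\le 1/(2\nu)$.
\end{proof}

We assume that $f_1,\dots,f_m\in\cb$ are linearly independent, and call $E$ their span.

\begin{definition}\label{def:sol}
Let $w$ be a continuous $E$-valued path. A solution driven by $w$ is a weakly continuous $\cb$-valued path $u$ such that, for all $M$ and $s<t$,
\[
P_M(u_t-u_s)=\int_s^tP_M\big(\nu\Delta u_r+Q(u_r,u_r)\big)\,dr+P_M(w_t-w_s).
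\]
\end{definition}

Equivalently, $u$ satisfies, coefficient by coefficient, the mild equation
\begin{equation}\label{eq:mild}
u_t=S_tu_0+z_t+\int_0^tS_{t-r}Q(u_r,u_r)\,dr,\qquad z_t:=\int_0^tS_{t-r}\,dw_r,
\end{equation}
where $z$ is defined by integration by parts. By \eqref{eq:Q2}, two solutions which are bounded in $H^1$ and have the same data coincide. We need two forms of spatial analyticity, the first of which goes back to \cite{FT}.

\begin{lemma}\label{lem:analytic}
There exist $c_1\ge2$ and $c_2,\eta_0>0$ with the following properties.

\noindent\emph{(i)} Let $R\ge1$ and $\rho=(c_1R)^{-4}$. If $u$ is a solution on $[s,s+\rho]$, with $|u_r|_0\le R$ and $\norm{w_r-w_s}\le R$ on this interval, then $|u_{s+\rho}|_\rho\le c_1R$.

\noindent\emph{(ii)} Let $0<\eta\le\eta_0$ and $t>0$. Suppose that $\norm{w_r-w_s}\le\eta$ whenever $r,s\in[0,t]$ and $|r-s|\le1$. Then there is a solution $\bar u$ on $[0,t]$ with $\bar u_0=0$ and
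\[
\sup_{s\le t}|\bar u_s|_\rho\le\eta^{1/4},\qquad\text{where }\rho=c_2\log(1/\eta).
\]
\end{lemma}

\begin{proof}
Let $k_0$ bound the frequencies present in $E$.

(i) Take $s=0$ and use the norm $\sup_{r\le\rho}|u_r|_r$. By Lemma \ref{lem:bilinear}, the first two terms in \eqref{eq:mild} have norm at most $cR$, and the bilinear term has norm at most $c\rho^{1/4}=c/(c_1R)$. For $c_1$ large we get a fixed point of norm at most $2cR\le c_1R$. It equals $u$ by uniqueness.

(ii) Integration by parts on unit intervals and the exponential decay of $S$ give $\norm{z_s}\le c\eta$, uniformly in $s$ and $t$. With $c_2=1/(2k_0)$ it follows that $|z_s|_\rho\le c\eta^{1/2}$. The kernel in \eqref{eq:Q2} is integrable on $(0,\infty)$. For small $\eta$, equation \eqref{eq:mild} therefore defines a contraction on the ball of radius $\eta^{1/4}$ for the norm $\sup_{s\le t}|\cdot|_\rho$.
\end{proof}

\subsection{Fractional Brownian noise}

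The following assumption is in force throughout the paper. We write $a^\perp=(-a_2,a_1)$, and $(e_1,e_2,e_3)$ for the canonical basis of $\R^3$.

\begin{hypothesis}\label{hyp}
If $d=2$, the space $E$ contains two fields $a^\perp\cos(a\cdot x+\theta)$ and $b^\perp\cos(b\cdot x+\theta')$, where $a,b\in\Z^2$ are linearly independent and $|a|\neq|b|$. If $d=3$, it contains the four fields
\[
g_0=e_3\cos x_1,\quad g_1=e_1\cos x_2,\quad g_2=e_2\cos x_1,\quad g_3=e_1\cos x_3 .
\]
\end{hypothesis}

For $d=2$, a translation in $x$ reduces us to $\theta=\theta'=0$. We may also assume $|a|<|b|$ and $a\cdot b\ge0$. We then set
\[
g_1=a^\perp\cos(a\cdot x),\qquad g_0=g_2=b^\perp\cos(b\cdot x).
\]
In both dimensions each $g_l$ is a shear flow, so that $Q(g_l,g_l)=0$.

\smallskip

The process $\beta$ is given by the Mandelbrot--Van Ness formula \cite{MVN}, in terms of a two-sided Wiener process for some filtration $(\cf_t)$. A solution of \eqref{eq:ns} is an adapted process whose paths are solutions driven by $X$. For $d=2$ we always take the unique solution in $C(\R_+;\cb)\cap L^2_{\rm loc}(\R_+;H^1)$, see \cite{KS}. For $d=3$ we assume neither uniqueness nor an energy inequality.

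Conditionally on $\cf_{t_0}$, the path $Y_s=X_{t_0+s}-X_{t_0}$ is almost surely $\al$-H\"older and has the form
\begin{equation}\label{eq:Y}
Y_s=\bar Y_s+\frac1{\Gamma(H+\frac12)}\int_0^s(s-r)^{H-1/2}\,dW_r,\qquad Y_0=0 .
\end{equation}
Here $\bar Y$ is deterministic, and $W$ is an $E$-valued Wiener process with a fixed nondegenerate covariance. In what follows, $Y$ denotes any $\al$-H\"older process of the form \eqref{eq:Y} on an interval of length at most $1$. No constant will depend on $\bar Y$. For $z>0$, the fractional integral of a path $w$ is
\[
I^zw(s)=\frac1{\Gamma(z)}\int_0^s(s-r)^{z-1}w_r\,dr ,
\]
and $I^zI^{z'}=I^{z+z'}$.

\begin{lemma}\label{lem:girsanov}
There exists $c_3>0$ such that, for every bounded progressively measurable $E$-valued process $\ga$ with $\int\norm{\ga_s}^2ds\le c_3$, and every Borel set $A$ of paths,
\[
\bp(Y\in A)^2\le e\,\bp\big(Y-I^{H+1/2}\ga\in A\big).
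\]
\end{lemma}

\begin{proof}
Let $D$ be the Girsanov density under which $W-\int_0^\cdot\ga_s\,ds$ has the law of $W$. Then $\bp(Y\in A)=\be[D\,\mathbf 1_A(Y-I^{H+1/2}\ga)]$. If $c_3$ is small we have $\be[D^2]\le e$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Complex analysis techniques}

Both of the next lemmas refer to the rectangle
\[
\cu:=\{z\in\C:\ -\al/2<\operatorname{Re}z<4,\ |\operatorname{Im}z|<1\}.
\]
The first one says that, on H\"older paths, the order of integration may be moved slightly to the left of $0$.

\begin{lemma}\label{lem:frac}
Let $w$ be an $\al$-H\"older path on $[0,\tau]$, with $\tau\le1$ and $w_0=0$. Then $z\mapsto I^zw$ extends holomorphically to $\cu$, with values in the continuous paths vanishing at $0$. Moreover $I^0w=w$ and $\norm{I^zw}_\infty\le c\norm{w}_\al$. For $z\in[2,3]$ and $s\le\tau$,
\begin{equation}\label{eq:half}
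\norm{I^zw}_\al\le\tfrac12\norm{w}_\al,\qquad \sup_{[0,s]}\norm{I^zw}\le\tfrac12\sup_{[0,s]}\norm{w}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $w$ by $0$ to negative times. For $z>0$,
\[
I^zw(s)=\frac1{\Gamma(z)}\int_0^1r^{z-1}w_{s-r}\,dr=\frac{w_s}{\Gamma(z+1)}+\frac1{\Gamma(z)}\int_0^1r^{z-1}(w_{s-r}-w_s)\,dr .
\]
For $z\in\cu$, the last integrand has supremum norm at most $r^{\al/2-1}\norm{w}_\al$. Since $1/\Gamma$ is entire and vanishes at $0$, this gives the first assertions. For $z\in[2,3]$ the kernel of the first integral has mass $1/\Gamma(z+1)\le1/2$, which gives \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:subh}
There exists $c_4>0$ such that, if $f$ is holomorphic on $\cu$ with $|f|\le1$, and $|z_0|\le\al/4$, then
\[
\int_2^3\log\frac1{|f(z)|}\,dz\le c_4\log\frac1{|f(z_0)|}.
\]
In particular $\max_{[2,3]}|f|\ge|f(z_0)|^{c_4}$.
\end{lemma}

\begin{proof}
Choose a smooth Jordan domain with closure in $\cu$, which contains the disc $\{|z|\le\al/4\}$ and whose boundary contains $[2,3]$. Its Poisson kernel is bounded below, uniformly for poles in this disc. It remains to bound $\log|f(z_0)|$ by the Poisson integral of the nonpositive subharmonic function $\log|f|$.
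\end{proof}

\section{Small ball estimates in the case of Galerkin systems}\label{sec:galerkin}

In this section $M$ and $N$ are integers such that $1\le N\le M^{1/10}$. All statements hold for $M\ge M_0$, where $M_0$ depends only on $d,\nu,H$ and the $f_l$. In particular $E\subset\cb_M$. We set
\[
\ci=\{1,\dots,N\}^d,\qquad n=N^d,\qquad T=M^{-8},\qquad \tau=M^{-9}.
\]

\subsection{Dependence on the driving path}

Let $F(v)=\nu\Delta v+P_MQ(v,v)$. For $\vp\in\cb_M$ and a continuous $E$-valued path $w$ with $w_0=0$, consider
\begin{equation}\label{eq:galerkin}
U_s=\vp+\int_0^sF(U_r)\,dr+w_s .
\end{equation}
For real data the solution is global, by the energy estimate on $U-w$. For complex data we have the following local result.

\begin{lemma}\label{lem:local}
If $\norm{\vp}<M^2$ and $\norm{w}_\infty<M^2$, equation \eqref{eq:galerkin} has a unique solution on $[0,T]$. It is holomorphic in $(\vp,w)$, and
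\[
\norm{U_s-\vp-w_s}\le1,\qquad \norm{D_\vp U_s-\mathrm{Id}}\le\tfrac12 .
\]
If $w=0$, the solution extends holomorphically to complex times $|s|<T$, and the first bound remains true.
\end{lemma}

\begin{proof}
By \eqref{eq:Q1}, on the complex ball $\norm{v}\le3M^2$ we have
\begin{equation}\label{eq:F}
\norm{F(v)}\le M^7,\qquad\norm{DF(v)}\le M^5 .
\end{equation}
Since $T=M^{-8}$, all claims follow from Picard iteration and Gronwall's lemma.
\end{proof}

Until Theorem \ref{thm:galerkin} we fix a real $\vp\in\cb_M$ with $\norm\vp\le3M$, and write $\Psi(w)=U_\tau$. Cauchy's inequality gives
\begin{equation}\label{eq:DPsi}
\norm{D\Psi(w)k}\le6\norm{k}_\infty\qquad\text{if }\norm{w}_\infty\le M^2/2 .
\end{equation}

\subsection{A nondegenerate control}

For $l=1,\dots,d$, let $\cl_lv=P_M[Q(g_l,v)+Q(v,g_l)]$ be the truncated linearization of the Euler equation at $g_l$. Products of these operators have a triangular structure.

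\begin{lemma}\label{lem:chain}
There are complex linear forms $(\ell_i)_{i\in\ci}$ on $\cb_M$, of norm at most $1$, such that the numbers
\[
\kappa_{ij}:=\ell_i\big(\cl_d^{j_d}\cdots\cl_1^{j_1}g_0\big),\qquad i\in\ci,\ j\in\Z_+^d,
\]
vanish unless $j\ge i$ componentwise, and satisfy $|\kappa_{ii}|\ge M^{-cN}$.
\end{lemma}

\begin{proof}
Write $\mathrm e_p=e^{\mathrm i p\cdot x}$. In the formulas below, terms of frequency larger than $M$ are to be deleted.

\smallskip

\noindent\emph{Case $d=2$.} The linearization at $k^\perp\cos(k\cdot x)$ acts on vorticities by
\[
\mathrm e_p\longmapsto-\frac{\mathrm i}2\,(k^\perp\cdot p)\Big(1-\frac{|k|^2}{|p|^2}\Big)(\mathrm e_{p+k}+\mathrm e_{p-k}).
\]
Let $\ell_i(v)$ be the Fourier coefficient of $\curl v$ at $p_i=i_1a+(i_2+1)b$, divided by $|p_i|$. Then $\kappa_{ij}$ is a sum over walks from $\pm b$ to $p_i$, made of $j_1$ steps $\pm a$ followed by $j_2$ steps $\pm b$. Since $a$ and $b$ are independent, there is no such walk unless $j\ge i$. For $j=i$ there is exactly one, with all signs positive.

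Along this walk, the steps $a$ start from points $p=b+ra$ with $r\ge0$. There $|a^\perp\cdot p|\ge1$ and $|p|\ge|b|>|a|$. The steps $b$ start from points $p=i_1a+rb$ with $r\ge1$. There $|b^\perp\cdot p|\ge1$ and $|p|^2\ge|a|^2+|b|^2$. So every factor has modulus bounded below by a constant. The walk has at most $2N$ steps and stays in $\{|p|\le cN\}$, where the truncation plays no role. The bound on $\kappa_{ii}$ follows.

\smallskip

\noindent\emph{Case $d=3$.} The operators $\cl_1$ and $\cl_2$ preserve the fields of the form $\theta(x_1,x_2)e_3$. They act on $\theta$ as $-\cos x_2\,\partial_1$ and $-\cos x_1\,\partial_2$, that is,
\[
\mathrm e_p\longmapsto-\frac{\mathrm i}2p_1(\mathrm e_{p+e_2}+\mathrm e_{p-e_2}),\qquad
\mathrm e_p\longmapsto-\frac{\mathrm i}2p_2(\mathrm e_{p+e_1}+\mathrm e_{p-e_1}).
\]
Before truncation, $\cl_3v=-\cos x_3\,\partial_1v+v_3\sin x_3\,e_1-\nabla q$ with $\Delta q=2\sin x_3\,\partial_1v_3$. This gives Rayleigh's equation $\Delta(\cl_3v)_3=-\cos x_3\,\partial_1(\Delta+1)v_3$. Thus $\cl_3$ acts on third components by
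\[
\mathrm e_p\longmapsto-\frac{\mathrm i}2\,p_1(|p|^2-1)\Big(\frac{\mathrm e_{p+e_3}}{|p+e_3|^2}+\frac{\mathrm e_{p-e_3}}{|p-e_3|^2}\Big),
\]
the result being $0$ if $p_1=0$. Let $\ell_i(v)$ be the coefficient of $v_3$ at $(i_2+1,i_1,i_3)$. Again there is no walk from $\pm e_1$ to this point unless $j\ge i$, and there is exactly one for $j=i$. In its first stage $p_1=1$, and in its second stage $p_2=i_1\ge1$. In its third stage $p_1\ge2$ and $|p|^2\ge5$, so that $(|p|^2-1)/|p+e_3|^2\ge1/3$. We conclude as before.
\end{proof}

Given paths $(k_y)_{y\in\ci}$ with $\norm{k_y}_\infty\le\norm{g_0}$, we introduce the Jacobian
\[
J(w):=\det\big(\ell_i(D\Psi(w)k_y)\big)_{i,y\in\ci}.
\]
It is holomorphic in $w$. By \eqref{eq:DPsi} and Hadamard's inequality,
\begin{equation}\label{eq:Jup}
|J(w)|\le(c\sqrt n)^n\le M^n\qquad\text{if }\norm{w}_\infty\le M^2/2 .
\end{equation}

\begin{proposition}\label{prop:control}
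There exist smooth real paths $h,k_y:[0,\tau]\to E$, vanishing near $0$ and constant near $\tau$, such that
\[
\norm{h'}_\infty\le1,\qquad\norm{k_y}_\infty\le\norm{g_0},\qquad\norm{k_y''}_\infty\le M^{20},\qquad |J(h)|\ge M^{-cN^{d+1}} .
\]
The constant $c$ does not depend on $\vp$, and the paths can be chosen as Borel functions of $\vp$.
\end{proposition}

\begin{proof}
\emph{Step 1: The loops.} Divide $[0,1]$ into $(2d+1)n$ equal intervals, grouped into $n$ consecutive blocks labelled by $y\in\ci$. On each interval, let $\chi$ be a rescaled copy of a fixed smooth nonnegative bump, with integral $1$ and support in the interior. Define a path $\pp$ on the block $y$ as follows:
\begin{itemize}
\item on the first $d$ intervals, $\pp=-y_l\chi g_l$ with $l=d,\dots,1$ in this order;
\item on the middle interval, $\pp=0$;
\item on the last $d$ intervals, $\pp=y_l\chi g_l$ with $l=1,\dots,d$.
\end{itemize}
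Let $\sigma_y$ be the primitive, vanishing at $0$, of the bump of the middle interval of the block $y$. The functions $\pp,\pp'$ and $\sigma_y''$ are bounded by $cN^{2d+1}\le M$.

Set $\la_0=\tau/3$ and $\zeta_0=M^{-20}$. For $\la\in[2\la_0,3\la_0]$ and $\zeta\in[2\zeta_0,3\zeta_0]$, let $h$ and $k_y$ vanish on $[0,\tau-\la]$, and put
\[
h(\tau-\la+\la r)=\frac\zeta\la\,\pp(r),\qquad k_y(\tau-\la+\la r)=\sigma_y(r)g_0,\qquad r\in[0,1].
\]
The first three bounds of the proposition then hold. It remains to choose $\la$ and $\zeta$.

\smallskip

\emph{Step 2: Rescaling.} Let $U^0$ and $U$ solve \eqref{eq:galerkin} with $w=0$ and $w=h$ respectively, and set $Z_r=\la U_{\tau-\la+\la r}$. Then $D\Psi(h)k_y=V^y_1$, where
\begin{align*}
Z_r&=\la U^0_{\tau-\la}+\zeta\pp(r)+\int_0^r\big(\la\nu\Delta Z_s+P_MQ(Z_s,Z_s)\big)\,ds,\\
V^y_r&=\sigma_y(r)g_0+\int_0^r\big(\la\nu\Delta V^y_s+P_M[Q(Z_s,V^y_s)+Q(V^y_s,Z_s)]\big)\,ds .
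\end{align*}
By Lemma \ref{lem:local}, this system makes sense for all complex $|\la|<5\la_0$ and $|\zeta|<5\zeta_0$, and then $\norm{\la U^0_{\tau-\la}+\zeta\pp}\le cM^{-8}$. Using \eqref{eq:Q1}, Picard iteration yields a solution on $[0,1]$, holomorphic in $(\zeta,\la)$, with $\norm{Z_r}\le M^{-7}$ and $\norm{V^y_r}\le2\norm{g_0}$. Hence
\[
D(\zeta,\la):=\det\big(\ell_i(V_1^y)\big)_{i,y\in\ci}
\]
is holomorphic and bounded by $M^n$ on this bidisc. For the real parameters of Step 1, it equals $J(h)$.

\smallskip

\emph{Step 3: Computation at $\la=0$.} Here the viscosity and the initial condition disappear. Each $\pp(r)$ is a multiple of a single shear flow, so $Q(\pp,\pp)=0$ and $Z=\zeta\pp$. Set
\[
A_y=e^{\zeta y_d\cl_d}\cdots e^{\zeta y_1\cl_1}.
\]
On the three parts of the block $y$, the propagators of the homogeneous linear equation are $A_y^{-1}$, $\mathrm{Id}$ and $A_y$. Every complete block thus acts as the identity. The source $\sigma_y'g_0$ acts only in the middle of the block $y$, so $V_1^y=A_yg_0$. With multi-index notation, Lemma \ref{lem:chain} gives
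\[
\ell_i(V_1^y)=\sum_{j\ge i}\kappa_{ij}\,\frac{y^j}{j!}\,\zeta^{|j|}=\zeta^{|i|}\Big(\kappa_{ii}\frac{y^i}{i!}+O(\zeta)\Big).
\]
Consequently $D(\zeta,0)=D_0\zeta^\omega+O(\zeta^{\omega+1})$, where
\[
\omega=\sum_{i\in\ci}|i|\le dN^{d+1},\qquad D_0=\det(y^i)_{i,y\in\ci}\,\prod_{i\in\ci}\frac{\kappa_{ii}}{i!}.
\]
The matrix $(y^i)$ is a tensor power of an invertible Vandermonde matrix with integer entries. Its determinant therefore has modulus at least $1$. Since $i!\le M^N$, we get $|D_0|\ge M^{-cN^{d+1}}$.

\smallskip

\emph{Step 4: Return to real parameters.} By Cauchy's inequality, there exists $\zeta_1$ with $|\zeta_1|=\al\zeta_0/4$ and
\[
|D(\zeta_1,0)|\ge|D_0|\,|\zeta_1|^\omega\ge M^{-cN^{d+1}}.
\]
Apply Lemma \ref{lem:subh} to $z\mapsto M^{-n}D(\zeta_0z,0)$. This gives a bound of the same form at some point $(\zeta,0)$ with $\zeta\in[2\zeta_0,3\zeta_0]$. Apply it again to $z\mapsto M^{-n}D(\zeta,\la_0z)$, with $z_0=0$. We obtain $\la\in[2\la_0,3\la_0]$ such that $|D(\zeta,\la)|\ge M^{-cN^{d+1}}$. After increasing $c$, we may take $\zeta$ and $\la$ rational. Since $D$ is continuous in $\vp$, the first suitable pair in a fixed enumeration is a Borel function of $\vp$.
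\end{proof}

\subsection{From the control to the noise}

The paths $h$ and $k_y$ are now fixed. The noise is very unlikely to stay close to $h$, so continuity of $J$ is not enough. We use instead a holomorphic family of paths which starts at $h$ and reaches a Girsanov transform of $Y$.

\begin{proposition}\label{prop:noise}
There exists $c_5>0$, independent of $\vp$, such that for any process $Y$ of the form \eqref{eq:Y} on $[0,\tau]$,
\[
\bp\big(\norm{Y}_\al\le M,\ |J(Y)|<M^{-c_5N^{d+1}}\big)\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
Let $A$ be the set of paths starting from $0$ which satisfy the two conditions above. For an $\al$-H\"older path $w$ with $w_0=0$, define
\[
\Theta_zw:=w-I^z(w-h),\qquad z\in\cu .
\]
Note that $\Theta_0w=h$, and that $\norm{h}_\al$ and $\norm{h}_\infty$ are at most $1$. We claim that
\begin{equation}\label{eq:leb}
\mathrm{Leb}\{z\in[2,3]:\ \Theta_zw\in A\}\le c/c_5,
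\end{equation}
with $c$ independent of $w$ and $c_5$. If $\norm{w}_\al>3M$, then \eqref{eq:half} gives $\norm{\Theta_zw}_\al>M$, and the set is empty. If $\norm{w}_\al\le3M$, Lemma \ref{lem:frac} gives $\norm{\Theta_zw}_\infty\le cM\le M^2/2$ on $\cu$. By \eqref{eq:Jup}, the function $f(z)=M^{-n}J(\Theta_zw)$ is then holomorphic on $\cu$ and bounded by $1$. Moreover $|f(0)|\ge M^{-cN^{d+1}}$ by Proposition \ref{prop:control}. Lemma \ref{lem:subh} and Markov's inequality now give \eqref{eq:leb}.

Next fix $z\in[2,3]$. Set $\tau'=\tau\wedge\inf\{s:\norm{Y_s}\ge4M\}$ and
\[
\ga_s=\mathbf 1_{\{s\le\tau'\}}\,I^{z-H-1/2}(Y-h)(s).
\]
This process is progressively measurable, and $\norm{\ga_s}\le cM$ because $z-H-1/2\in[1/2,5/2]$. Thus $\int_0^\tau\norm{\ga_s}^2ds\le cM^{-7}\le c_3$. The path $\tilde Y=Y-I^{H+1/2}\ga$ coincides with $\Theta_zY$ on $[0,\tau']$. If $\tilde Y\in A$, then $\norm{\tilde Y}_\infty\le M$, and \eqref{eq:half} gives $\sup_{[0,\tau']}\norm{Y}\le2M+1$. In that case $\tau'=\tau$, so $\Theta_zY=\tilde Y\in A$. Lemma \ref{lem:girsanov} therefore yields
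\[
\bp(Y\in A)^2\le e\,\bp(\Theta_zY\in A).
\]
Integrating over $z\in[2,3]$ and using \eqref{eq:leb}, we find $\bp(Y\in A)^2\le ec/c_5$. This is at most $1/4$ for $c_5$ large.
\end{proof}

\subsection{Estimates on small balls}

We now show that a lower bound on $J$, on one short interval, prevents the solution from concentrating at later times. For a path on a longer interval, $J(w)$ refers to the restriction of $w$ to $[0,\tau]$.

\begin{proposition}\label{prop:slice}
Set $c_6=2c_5+25$ and $\ep=M^{-c_6N}$. Let $T'\in[\tau,T]$, let $Y$ be of the form \eqref{eq:Y} on $[0,T']$, and let $U$ solve \eqref{eq:galerkin} with $w=Y$. Then for every $v\in\cb$,
\[
\bp\big(\norm{Y}_\al\le M,\ |J(Y)|\ge M^{-c_5N^{d+1}},\ \norm{U_{T'}-v}\le\ep^3\big)\le2\ep^{n/6}.
\]
\end{proposition}

\begin{proof}
Let $A$ be the set of real paths starting from $0$ which satisfy these three conditions. Extend each $k_y$ by a constant after time $\tau$, and write $k(\xi)=\sum_y\xi_yk_y$ for $\xi\in\C^n$. Set $q=\lceil n/2\rceil$ and $r=\ep M^{-3}$.

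\smallskip

\emph{Step 1: Expansion along a subspace.} Fix $w\in A$, and let $\psi(\xi)$ be the solution at time $T'$ driven by $w+k(\xi)$. By \eqref{eq:DPsi}, the singular values $s_1\ge\dots\ge s_n$ of the matrix defining $J(w)$ are at most $cn\le M$. Hence
\[
M^{-c_5Nn}\le|J(w)|\le M^{q-1}s_q^{\,n-q+1}.
\]
Since $n-q+1\ge n/2$, we obtain $s_q\ge M^{-2c_5N-2}$.

The map $(\ell_i)_{i\in\ci}$ has norm at most $\sqrt n\le M$, and a real linear map has the same singular values as its complexification. So the $q$-th singular value of $\R^n\ni\xi\mapsto D\Psi(w)k(\xi)$ is at least $M^{-2c_5N-3}$. After time $\tau$, the increments of $w+k(\xi)$ do not depend on $\xi$. By Lemma \ref{lem:local}, the derivative of the flow from $\tau$ to $T'$ shrinks vectors by a factor at most $2$. There is thus a subspace $\Sigma\subset\R^n$ of dimension $q$ on which $\norm{D\psi(0)\xi}\ge2\ep|\xi|$.

The map $\psi$ is holomorphic and bounded by $M^2$ on the unit ball of $\C^n$. Cauchy's inequality gives $\norm{D\psi(\xi)-D\psi(0)}\le cM^2r\le\ep$ for $|\xi|\le2r$. It follows that
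\begin{equation}\label{eq:expand}
\norm{\psi(\xi)-\psi(\xi')}\ge\ep|\xi-\xi'|\qquad\text{if }|\xi|,|\xi'|\le2r\text{ and }\xi-\xi'\in\Sigma .
\end{equation}

\smallskip

\emph{Step 2: Volume of the slices.} Let $\pi$ be the uniform probability on the ball $\{|\xi|\le r\}$ of $\R^n$. For any path $w'$, let $A(w')$ be the set of $\xi$ in this ball such that $w'+k(\xi)\in A$. If this set contains a point $\xi_0$, apply \eqref{eq:expand} with $w=w'+k(\xi_0)$. We see that every section of $A(w')$ parallel to $\Sigma$ has diameter at most $2\ep^2$. The ball of radius $r$ contains the product of the balls of radius $r/2$ in $\Sigma$ and $\Sigma^\perp$. Since $\ep\le M^{-25}$, we get for every $w'$
\[
\pi(A(w'))\le2^n\big(2\ep^2/r\big)^q\le(8\ep M^3)^{n/2}\le\ep^{n/3}.
\]

\smallskip

\emph{Step 3: Averaging.} For $|\xi|\le r$ we have $k(\xi)=-I^{H+1/2}\ga$, where $\ga=-I^{3/2-H}k(\xi)''$ and $\norm\ga_\infty\le c\sqrt n\,rM^{20}\le M^{-1}$. Lemma \ref{lem:girsanov} gives $\bp(Y\in A)^2\le e\,\bp(Y+k(\xi)\in A)$. Integrating with respect to $\pi$, we conclude that
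\[
\bp(Y\in A)^2\le e\,\be[\pi(A(Y))]\le e\,\ep^{n/3}.\qedhere
\]
\end{proof}

The failure probability $1/2$ in Proposition \ref{prop:noise} becomes negligible when the argument is repeated on $M$ consecutive intervals.

\begin{theorem}\label{thm:galerkin}
Let $t\ge T$. Let $U$ be the solution of the Galerkin system on $[t-T,t]$ driven by $X$, with a real $\cf_{t-T}$-measurable initial value of norm at most $M$. Then for every $v\in\cb$,
\[
\bp\big(\norm{X}_{\al,[t-T,t]}\le M,\ \norm{U_t-v}\le M^{-3c_6N}\big)\le M^{-N^{d+1}}.
\]
\end{theorem}

\begin{proof}
Set $t_j=t-T+j\tau$ for $0\le j\le M$. For $j<M$, on the event $\norm{U_{t_j}}\le3M$, let $J_j$ be the Jacobian associated with $\vp=U_{t_j}$, evaluated at $X_{t_j+\cdot}-X_{t_j}$. Define
\[
\Omega_j=\big\{\norm{U_{t_j}}\le3M,\ \norm{X}_{\al,[t_j,t_{j+1}]}\le M,\ |J_j|<M^{-c_5N^{d+1}}\big\}.
\]
Then $\Omega_j\in\cf_{t_{j+1}}$, and $\bp(\Omega_j\,|\,\cf_{t_j})\le1/2$ by Proposition \ref{prop:noise}. Hence $\bp(\bigcap_{j<M}\Omega_j)\le2^{-M}$.

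On the event in the statement, Lemma \ref{lem:local} gives $\norm{U_{t_j}}\le3M$ for all $j$. So either all the $\Omega_j$ occur, or $|J_j|\ge M^{-c_5N^{d+1}}$ for some $j$. In the second case we apply Proposition \ref{prop:slice} conditionally on $\cf_{t_j}$, with $T'=t-t_j$. The total probability is at most
\[
2^{-M}+2M^{1-c_6N^{d+1}/6}.
\]
This is smaller than $M^{-N^{d+1}}$, because $c_6\ge25$ and $N^{d+1}\le M^{2/5}$.
\end{proof}

\section{Small ball estimates in the case of the full equation}\label{sec:full}

The cutoff $M$ enters the exponents of Theorem \ref{thm:galerkin} only through $\log M$, whereas the Galerkin error of an analytic solution decays exponentially in $M$. We can therefore take for $M$ a power of $L$.

\subsection{Estimates at regular times}

Let $u$ be a solution of \eqref{eq:ns} and fix $t>0$. For $R\ge\max(1,1/t)$, consider the events
\[
G_R:=\Big\{\sup_{s\in[t-1/R,t]}|u_s|_0\le R,\ \ \norm{X}_{\al,[t-1/R,t]}\le R\Big\}.
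\]
They increase with $R$. Up to a null set, their union $G$ is the event that $u$ is bounded in $H^1$ on some interval ending at $t$. If $d=2$, then $\bp(G)=1$. For regularity at a given time in dimension three, see \cite{FR}. By Lemma \ref{lem:analytic}(i), on $G_R$ we have
\begin{equation}\label{eq:strip}
\sup_{s\in[t-\rho,t]}|u_s|_\rho\le c_1R,\qquad\rho=(c_1R)^{-4}.
\end{equation}
Our lower bounds will rely on the following count.

\begin{lemma}\label{lem:cover}
Let $\rho>0$, $R\ge1$ and $\delta\in(0,1)$. The set $\{v\in\cb:|v|_\rho\le R\}$ can be covered by balls of radius $\delta/2$ whose number is at most
\[
\exp\Big(c\,\big(1+\rho^{-1}\log(4R/\delta)\big)^d\log(9R/\delta)\Big).
\]
For fixed $\rho$ and $R$, and small $\delta$, this is at most $\exp(CL^{d+1})$. For $R=1$ and $\rho\ge c\log L$, it is at most $\exp(C\Phi_d(\delta))$.
\end{lemma}

\begin{proof}
Take $N=\lceil\rho^{-1}\log(4R/\delta)\rceil$. On this set we have $\norm{v-P_Nv}\le Re^{-\rho N}\le\delta/4$. The ball of radius $R$ in $\cb_N$ is covered by $(9R/\delta)^{\dim\cb_N}$ balls of radius $\delta/4$, and $\dim\cb_N\le cN^d$.
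\end{proof}

\begin{theorem}\label{thm:reg}
Let $d\in\{2,3\}$, $H\in(0,1)$, $t>0$ and $K\ge1$, and assume Hypothesis \ref{hyp}. There exist $c,C,\delta_0>0$ such that the following holds for $\delta<\delta_0$ and $R=L^K$.

\noindent\emph{(i)} Every solution $u$ of \eqref{eq:ns} satisfies
\[
\sup_{v\in\cb}\bp\big(\{\norm{u_t-v}\le\delta\}\cap G_R\big)\le e^{-c\,\Phi_d(\delta)}.
\]

\noindent\emph{(ii)} Suppose that $u_0=0$. If $d=3$, suppose also that $u$ agrees with the $H^1$-bounded solution as long as the latter exists. Then the above supremum is at least $e^{-C\Phi_d(\delta)}$.
\end{theorem}

\begin{proof}
(i) Take $M=\lceil L^{4K+10}\rceil$, and $\rho$ as in \eqref{eq:strip}. For small $\delta$ we have $R\le M$, $T=M^{-8}\le\rho$ and $\rho M\ge cL^{10}$. On $G_R$ it follows that
\[
\vartheta:=\sup_{s\in[t-T,t]}\norm{u_s-P_Mu_s}\le c_1Re^{-\rho M}\le\delta/2 .
\]
Let $U$ be the Galerkin solution on $[t-T,t]$ started from $P_Mu_{t-T}$ if this field has norm at most $M$, and from $0$ otherwise. On $G_R$, the difference $P_Mu-U$ starts from $0$ and has time derivative
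\[
F(P_Mu)-F(U)+P_M\big[Q(u,u)-Q(P_Mu,P_Mu)\big].
\]
By \eqref{eq:F} and \eqref{eq:Q1}, this derivative has norm at most $M^5\norm{P_Mu-U}+M^4\vartheta$. Gronwall's lemma gives $\norm{P_Mu_t-U_t}\le\vartheta$, and hence $\norm{u_t-U_t}\le\delta$. Now choose
\[
N=\Big\lfloor\frac{\log(1/(2\delta))}{3c_6\log M}\Big\rfloor .
\]
For small $\delta$ we have $1\le N\le M^{1/10}$ and $2\delta\le M^{-3c_6N}$. Theorem \ref{thm:galerkin} thus bounds our probability by $\exp(-N^{d+1}\log M)$. Since $\log M$ is of order $\log L$ and $N$ is of order $L/\log L$, assertion (i) follows.

\smallskip

(ii) We use the small ball estimate $\bp(\sup_{s\le t}|\beta^1_s|\le\eta)\ge\exp(-c\eta^{-1/H})$, valid for $\eta\le1$ \cite{LS}. Take $\eta=L^{-H}$. By Fernique's theorem, $\bp(\norm{X}_{\al,[0,t]}>L)\le Ce^{-cL^2}$. So, for small $\delta$, the event
\[
\Big\{\sup_{s\le t}\norm{X_s}\le\eta/2,\ \ \norm{X}_{\al,[0,t]}\le L\Big\}
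\]
has probability at least $e^{-CL}$. On this event, $u$ is the solution $\bar u$ of Lemma \ref{lem:analytic}(ii). Thus $G_R$ occurs, and $|u_t|_\rho\le1$ with $\rho=c_2H\log L$. By Lemma \ref{lem:cover}, $u_t$ then lies in one of $e^{C\Phi_d(\delta)}$ fixed balls of radius $\delta$. One of them carries a probability at least $e^{-CL-C\Phi_d(\delta)}$.
\end{proof}

For balls around a typical point, the localization on $G_R$ can be removed.

\begin{corollary}\label{cor:typical}
Let $\mu_t$ be the law of $u_t$. Almost surely on $G$, there is a finite random constant $C'$ such that, for all small enough $\delta$,
\[
c\,\Phi_d(\delta)\le-\log\mu_t(B(u_t,\delta))\le C'L^{d+1}.
\]
\end{corollary}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:reg}(i) for $K=1$. Set $\theta=e^{-c\Phi_d(2\delta)/2}$ and $A=\{v:\mu_t(B(v,\delta))\ge\theta\}$. A maximal family of points of $A$ with mutual distances larger than $2\delta$ has at most $1/\theta$ elements. The balls of radius $2\delta$ around them cover $A$. Hence
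\[
\bp\big(\{u_t\in A\}\cap G_{L(2\delta)}\big)\le\theta^{-1}\theta^2=\theta .
\]
This is summable along $\delta=e^{-j}$. The Borel--Cantelli lemma and monotonicity in $\delta$ give the first inequality, with a smaller $c$.

For the second one, fix an integer $R$. By \eqref{eq:strip} and Lemma \ref{lem:cover}, on $G_R$ the field $u_t$ lies in one of $\exp(C_RL^{d+1})$ fixed balls of radius $\delta/2$. Those of mass less than $\exp(-2C_RL^{d+1})$ have total mass at most $\exp(-C_RL^{d+1})$. If $u_t$ lies in one of the others, then $B(u_t,\delta)$ contains that ball. We conclude again by the Borel--Cantelli lemma, and let $R\to\infty$.
\end{proof}

\subsection{Concentration function in dimension two}

When $d=2$, the complement of $G_R$ is so unlikely that it can be absorbed in the estimate.

\begin{proposition}\label{prop:2d}
Let $d=2$, $H\in(0,1)$ and $t>0$. Suppose that $\be[\exp(|u_0|_0^{\,p})]<\infty$ for some $p>0$. Then, for small $\delta$,
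\[
\sup_{v\in\cb}\bp(\norm{u_t-v}\le\delta)\le e^{-c\,\Phi_2(\delta)}.
\]
\end{proposition}

\begin{proof}
Set $\Lambda=\lceil(1+\norm{X}_{\al,[0,t]})^{1/\al}\rceil$. Let $\bar X$ be the piecewise linear interpolation of $X$ with mesh $t/\Lambda$, and let $z=X-\bar X$. Both paths take values in $E$, with $\norm{z}_\infty\le c$ and $\norm{\bar X'}_\infty\le c\Lambda$. The function $\theta=\curl(u-z)$ solves
\[
\partial_s\theta+u\cdot\nabla\theta=\nu\Delta\theta+\nu\Delta\curl z-u\cdot\nabla\curl z+\curl\bar X' .
\]
All norms on $E$ are equivalent, and $\norm{u}\le\norm\theta+\norm z$. The $L^2$ estimate therefore gives $\frac{d}{ds}\norm\theta^2\le c(\norm\theta^2+\Lambda^2)$, so that
\[
\sup_{s\le t}|u_s|_0\le c\,(|u_0|_0+\Lambda).
\]
By Fernique's theorem and the assumption on $u_0$, there exists $p'>0$ such that $\bp(G_R^c)\le\exp(-R^{p'})$ for large $R$. It now suffices to apply Theorem \ref{thm:reg}(i) with $K=\max(1,3/p')$.
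\end{proof}

For $H=1/2$ and $d=2$, equation \eqref{eq:ns} defines a Markov process on $\cb$. It has stationary measures, and each of them satisfies $\int\exp(\kappa|v|_0^2)\,\mu(dv)<\infty$ for some $\kappa>0$ \cite[Section 2.5]{KS}. We can now prove our main result.

\begin{theorem}\label{thm:stat}
Let $d=2$, $H=1/2$ and $\nu>0$, and assume Hypothesis \ref{hyp}. For every stationary measure $\mu$ of \eqref{eq:ns}, there exist $c,C>0$ such that, for all small $\delta$,
\[
c\,\frac{\log^3(1/\delta)}{(\log\log(1/\delta))^2}\ \le\ -\log\,\sup_{v\in\cb}\mu(B(v,\delta))\ \le\ C\,\frac{\log^3(1/\delta)}{(\log\log(1/\delta))^2}.
\]
\end{theorem}

\begin{proof}
Let $u_0$ have law $\mu$ and be independent of the noise. The first inequality is Proposition \ref{prop:2d} with $t=p=1$.

For the second one, choose $R_0\ge1$ such that $\mu(B(0,R_0))\ge1/2$. Set $t=\lceil2\nu^{-1}\log(2R_0/\delta)\rceil$ and $\eta=L^{-1/2}$, and consider the event
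\[
\Omega'=\{\norm{u_0}\le R_0\}\cap\bigcap_{j=0}^{t-1}\Big\{\sup_{s\in[j,j+1]}\norm{X_s-X_j}\le\eta/3\Big\}.
\]
By independence and the Brownian small ball estimate, $\bp(\Omega')\ge\frac12e^{-Ct/\eta^2}\ge e^{-CL^2}$.

On $\Omega'$, let $\bar u$ be the solution from rest given by Lemma \ref{lem:analytic}(ii). It satisfies $|\bar u_s|_\rho\le\eta^{1/4}$ on $[0,t]$, with $\rho=\frac12c_2\log L$. For small $\delta$ this implies $\sup_x|\nabla\bar u_s(x)|\le\nu/2$. The energy identity and Poincar\'e's inequality then give
\[
\frac d{ds}\norm{u-\bar u}^2=-2\nu|u-\bar u|_0^2-2\big\langle(u-\bar u)\cdot\nabla\bar u,\,u-\bar u\big\rangle\le-\nu\norm{u-\bar u}^2 .
\]
Thus $\norm{u_t-\bar u_t}\le R_0e^{-\nu t/2}\le\delta/2$. By Lemma \ref{lem:cover}, on $\Omega'$ the field $u_t$ lies in one of $e^{C\Phi_2(\delta)}$ fixed balls of radius $\delta$. Since $u_t$ has law $\mu$, one of these balls has mass at least $e^{-CL^2-C\Phi_2(\delta)}$. This completes the proof, because $L^2\le\Phi_2(\delta)$ for small $\delta$.
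\end{proof}

\begin{remark}
Suppose that each $f_l$ is a single mode $k^\perp\cos(k\cdot x+\theta)$, up to a constant factor. Then Hypothesis \ref{hyp} is also necessary for the conclusion of Theorem \ref{thm:stat}. Indeed, if it fails, the forced wave vectors are either all parallel or all of the same length. In both cases $Q(v,v)=0$ on $E$. There is then a Gaussian stationary measure carried by $E$, whose concentration function is of order $\delta^m$. In the second case other stationary measures may exist as well \cite{LLS}. In particular, Hypothesis \ref{hyp} covers the forcings for which unique ergodicity is proved in \cite{HM}, and it does not require the wave vectors to generate $\Z^2$.
\end{remark}

\subsection{Finite dimensional approximations}

Let $\mu$ be as in Theorem \ref{thm:stat}. By \eqref{eq:strip}, for $\mu$-almost every $v$ and large $n$, the first $n$ Fourier modes approximate $v$ within $\exp(-c(v)\sqrt n)$, with $c(v)>0$. We finish by showing that nonlinear parametrizations cannot do much better, and by a lower bound for quantization. The latter applies in particular to empirical measures.

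\begin{corollary}\label{cor:approx}
There exists $C>0$ such that the following holds for all large $n$.

\noindent\emph{(i)} If $\mathcal M$ is the image of $[-1,1]^n$ under a $\cb$-valued map with Lipschitz constant at most $e^{\sqrt n}$, then
\[
\mu\big\{v:\ \dist(v,\mathcal M)\le e^{-C\sqrt n\log n}\big\}\le e^{-n^{3/2}}.
\]

\noindent\emph{(ii)} The Wasserstein distance $W_1$ between $\mu$ and any probability measure carried by $n$ points is at least $\exp\big(-C(\log n)^{1/3}(\log\log n)^{2/3}\big)$.
\end{corollary}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:stat}.

(i) Choose $\delta$ so that $L=C\sqrt n\log n$. For large $n$, the $\delta$-neighborhood of $\mathcal M$ is covered by $(3\sqrt n\,e^{\sqrt n}/\delta)^n\le e^{2nL}$ balls of radius $2\delta$. We also have $\log L\le\log n$, so that $\Phi_2(2\delta)\ge\Phi_2(\delta)/2\ge C^2nL/2$. If $cC^2\ge6$, the neighborhood has mass at most $e^{-nL}\le e^{-n^{3/2}}$.

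(ii) Choose $\delta$ so that $L=C(\log n)^{1/3}(\log\log n)^{2/3}$. For $C$ and $n$ large, $c\,\Phi_2(\delta)\ge\log(2n)$. Any $n$ balls of radius $\delta$ then have total mass at most $1/2$, so the distance is at least $\delta/2$. Increasing $C$ gives the claim.
\end{proof}

\end{document}
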